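\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\scshape}{\thesection .}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\O{\mathscr{O}}
\renewcommand\P{\mathbf{P}}
\newcommand\lto{\longrightarrow}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of Rathmann's bound for the gonality conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Rathmann has proved that the syzygies of a curve of genus $g$, embedded by a
complete linear series of degree at least $4g-3$, determine its gonality. In
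this note we derive his theorem from one short exact sequence and one
application of the K\"unneth formula.

\bigskip
Let $C$ be a smooth complex projective curve of genus $g$, with canonical
bundle $K$. For line bundles $B$ and $L$ on $C$, the Koszul group
$K_{p,1}(C,B;L)$ is the middle cohomology of
\begin{equation*}
\wedge^{p+1}H^0(L)\otimes H^0(B)\xrightarrow{\ d\ }
\wedge^{p}H^0(L)\otimes H^0(B\otimes L)\xrightarrow{\ d\ }
\wedge^{p-1}H^0(L)\otimes H^0(B\otimes L^{\otimes2}).
\end{equation*}
For $B=\O_C$ we write $K_{p,1}(C;L)$. According to the gonality conjecture of
Green and Lazarsfeld \cite{GL}, settled by Ein and Lazarsfeld \cite{EL}, the
equivalence below holds whenever $\deg L$ is large enough. Its effective form
is \cite[Thm.\ 1.1]{Rat}:

\begin{theorem}[Rathmann]\label{thm11}
Let $g\ge2$\textup{,} and let $L$ be very ample with $h^0(L)=r+1$. Assume
$H^1(L\otimes K^{-1})=0$\textup{,} as is the case when $\deg L\ge 4g-3$. Then
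\begin{equation*}
K_{p,1}(C;L)\ne0\iff 1\le p\le r-\gon(C).
\end{equation*}
\end{theorem}

A line bundle $B$ is \emph{$p$-very ample} if $H^0(B)\to H^0(B|_\xi)$ is onto
for all effective divisors $\xi$ of degree $p+1$. The substance of \ref{thm11}
lies in the case $B=K$ of the next result \cite[Thm.\ 1.2]{Rat}.

\begin{theorem}[Rathmann]\label{thm12}
If $B$ is $p$-very ample and $L$ is any line bundle with
$H^1(L\otimes B^{-1})=0$\textup{,} then $K_{p,1}(C,B;L)=0$.
\end{theorem}

(The further hypothesis $H^1(L)=0$ in \cite{Rat} is automatic, as $B$ has a
section.)

\bigskip
The proofs known to us start from Voisin's description of Koszul cohomology
\cite{Voi}, as applied in \cite{EL}, and so does ours. Put $n=p+1$ and
$A=L\otimes B^{-1}$. Evaluating the sections of $B$ at $n$ points gives an
exact sequence of vector bundles on $C^n$,
\begin{equation*}
0\lto M\lto H^0(B)\otimes\O\lto E\lto0,
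\end{equation*}
and the task is to show that $H^1(M\otimes\det E\otimes A^{\boxtimes n})=0$.

Rathmann argues by induction on $p$, for all exterior powers of $M$ at once. He
starts from a basepointfree pencil, and each step requires a Koszul resolution
and a division into three cases. Duncan, Niu and Park \cite{DNP} build on his
result to treat $A=K$. Niu and Park \cite{NP} prove a stronger theorem, which
leads to the sharp bound $\deg L\ge 2g+\gon(C)$ in \ref{thm11}. They use Serre
duality, the spectral sequences for both projections from a product of two
symmetric products, and dimension estimates for secant loci.

We keep $p$ fixed and look at $E^\vee$ instead of $M$. There are two points:
\begin{itemize}
\item[(i)] $(E^\vee)^{\otimes i}\otimes A^{\boxtimes n}$ has no cohomology in
degrees $>i$. Indeed, it is filtered by line bundles, each of which becomes a
box product of non-special line bundles once at most $i$ coordinates are fixed.
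\item[(ii)] By the dual of the sequence above, additional factors $M^\vee$ do
not affect (i).
\end{itemize}
As $M\otimes\det E$ is an exterior power of $M^\vee$, the case $i=0$ finishes
the proof.

Several ingredients are taken from \cite{Rat}: the use of the cartesian product
with an averaging argument, the line bundles that filter $E$, the cancellation
of the diagonals against a determinant, and the remark that a diagonal with
positive coefficient only adds points on a fiber. The passage from
$M\otimes\det E$ to powers of $E^\vee$ is the idea behind the Buchsbaum--Rim
complex, and Agostini \cite{Ago} has used it on symmetric products for the secant
conjecture (see also \cite[\S2]{Park}). Other vanishing results for products of
duals of tautological bundles are due to Krug \cite{Krug}. What we add is the
count of coordinates in (i), which replaces Rathmann's induction.

\bigskip
Section 2 gives a direct proof of the required part of Voisin's description,
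and section 3 proves the two theorems. Besides textbook facts on coherent
cohomology, these sections quote only Green's duality theorem, to pass from
\ref{thm12} to \ref{thm11}. Section 4 is a supplement, in which the same method
yields the vanishing theorem of Niu and Park.

\section{The setup on the cartesian product}

Let $B$ be $p$-very ample, $n=p+1$, $X=C^n$ and $A=L\otimes B^{-1}$. We write
points of $X\times C$ as $(x;y)=(x_1,\dotsc,x_n;y)$, and $\pi$, $q$ for the
projections to $X$ and $C$. Let $\Delta_{a,b}\subset X$ be the divisor
$x_a=x_b$, let $D_a\subset X\times C$ be the divisor $y=x_a$, and put
$\Delta=\sum_{a<b}\Delta_{a,b}$ and $D=\sum_aD_a$. We identify each $D_a$ with
$X$ by means of $\pi$.

The sheaf $E=\pi_*(q^*B|_D)$ is locally free of rank $n$, with fiber
$H^0(B|_{x_1+\dotsb+x_n})$ at $x$. As $B$ is $p$-very ample, restriction of
sections defines an exact sequence of vector bundles
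\begin{equation}\label{eq1}
0\lto M\lto H^0(B)\otimes\O_X\lto E\lto0.
\end{equation}
The kernel of $\O_{D_1+\dotsb+D_a}\to\O_{D_1+\dotsb+D_{a-1}}$ is
$\O_{D_a}(-D_1-\dotsb-D_{a-1})$. Hence $E$ has a filtration with graded pieces
\begin{equation}\label{eq2}
Q_a=pr_a^*(B)\otimes\O\big(-\sum_{b<a}\Delta_{b,a}\big),\qquad 1\le a\le n.
\end{equation}
In particular $\det E=B^{\boxtimes n}(-\Delta)$, and the line bundle
$N=L^{\boxtimes n}(-\Delta)$ satisfies
\begin{equation}\label{eq3}
N\cong\det E\otimes A^{\boxtimes n}\cong\det M^\vee\otimes A^{\boxtimes n}.
\end{equation}

We identify $v_1\wedge\dotsb\wedge v_k$ with $\det(v_a(x_b))$. For a line
bundle $F$ on $C$, the space $\wedge^kH^0(L)\otimes H^0(F)$ then consists of the
sections $f(x_1,\dotsc,x_k;y)$ of $L^{\boxtimes k}\boxtimes F$ that are
alternating in the $x_a$. Expanding the determinant along its first column shows
that the Koszul differential is
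\begin{equation}\label{eq4}
(df)(x_1,\dotsc,x_{k-1};y)=f(y,x_1,\dotsc,x_{k-1};y).
\end{equation}

\begin{lemma}[cf.\ {\cite{Voi}, \cite[Lemma 1.1]{EL}, \cite[Lemma 2.2]{Rat}}]\label{lm21}
If $H^1(X,M\otimes N)=0$\textup{,} then $K_{p,1}(C,B;L)=0$.
\end{lemma}

\begin{proof}
Let $f\in\wedge^pH^0(L)\otimes H^0(B\otimes L)$ be a cycle. By (\ref{eq4}), $f$
vanishes whenever two of its $n$ arguments coincide. Therefore
\begin{equation*}
f_a(x)=(-1)^{a-1}f(x_1,\dotsc,\widehat{x_a},\dotsc,x_n;x_a)
\end{equation*}
vanishes on $\Delta$, and is a section of $N\boxtimes B$ over $D_a$. For a
permutation $\tau$, put $x_\tau=(x_{\tau(1)},\dotsc,x_{\tau(n)})$. Checking on
adjacent transpositions, we find
\begin{equation}\label{eq5}
f_a(x_\tau)=\operatorname{sgn}(\tau)f_{\tau(a)}(x).
\end{equation}

We claim that the $f_a$ glue to an element of
$H^0(D,N\boxtimes B)=H^0(X,E\otimes N)$. Since $E\otimes N$ is locally free and
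$X$ is smooth, we may discard a subset of codimension $2$ in $X$. So it suffices
to glue near a point that lies on exactly one diagonal $\Delta_{a,b}$. There,
only $D_a$ and $D_b$ meet, and they meet transversally over $\Delta_{a,b}$. Use
the same local coordinate $t$ and the same trivializations of $L$ and $B$ for
$x_a$ and $x_b$. Then $\delta=t(x_a)-t(x_b)$ generates $N$. Exchanging $x_a$ and
$x_b$ turns $f_a/\delta$ into $f_b/\delta$ by (\ref{eq5}). These two regular
functions thus agree on $\Delta_{a,b}$, which proves the claim.

By (\ref{eq1}) and the hypothesis, the glued section extends to a section $s$ of
$N\boxtimes B\subset L^{\boxtimes n}\boxtimes B$ on $X\times C$. Thus
$s(x;x_a)=f_a(x)$ for all $a$. By (\ref{eq5}), each
$\operatorname{sgn}(\tau)s(x_\tau;y)$ satisfies the same equations, so after
averaging we may assume that $s$ is alternating. The equation for $a=1$ now
reads $ds=f$.
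\end{proof}

\section{Vanishing results}

The notation is that of section 2.

\begin{theorem}\label{thm31}
If $H^1(C,A)=0$\textup{,} then for all $i,j\ge0$ we have
\begin{equation*}
H^k\big(X,(M^\vee)^{\otimes j}\otimes(E^\vee)^{\otimes i}\otimes
A^{\boxtimes n}\big)=0\qquad\text{for }k>i.
\end{equation*}
\end{theorem}

\begin{proof}
Denote this bundle by $V_{j,i}$.

{\bf Step 1.} Let $j=0$. By (\ref{eq2}), $V_{0,i}$ is filtered by line bundles
\begin{equation*}
P=Q_{a_1}^{-1}\otimes\dotsm\otimes Q_{a_i}^{-1}\otimes A^{\boxtimes n},
\end{equation*}
and it is enough to treat one of them. Let $J=\{a_1,\dotsc,a_i\}$, and let
$\rho\colon X\to C^J$ be the projection on the coordinates in $J$. On a fiber of
$\rho$ the points $x_{a_1},\dotsc,x_{a_i}$ are fixed, and $P$ restricts to the
box product of the line bundles
\begin{equation*}
A\big(\sum_{\nu\,:\,a_\nu>b}x_{a_\nu}\big),\qquad b\notin J.
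\end{equation*}
These are non-special because $A$ is. By K\"unneth, $P$ has no higher cohomology
on any fiber, so its higher direct images vanish. Hence
$H^k(X,P)=H^k(C^J,\rho_*P)$, and this is zero for $k>i\ge\dim C^J$.

{\bf Step 2.} The dual of (\ref{eq1}), tensored with $V_{j,i}$, gives an exact
sequence
\begin{equation*}
H^0(B)^\vee\otimes H^k(V_{j,i})\lto H^k(V_{j+1,i})\lto H^{k+1}(V_{j,i+1}).
\end{equation*}
For $k>i$ both ends vanish by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm12}]
By \ref{lm21} we have to show $H^1(M\otimes N)=0$, and we may assume that
$m=\rank M\ge1$. By (\ref{eq3}),
\begin{equation*}
M\otimes N\cong\wedge^{m-1}M^\vee\otimes A^{\boxtimes n}.
\end{equation*}
This is a direct summand of $(M^\vee)^{\otimes(m-1)}\otimes A^{\boxtimes n}$,
which has no higher cohomology by the case $i=0$ of \ref{thm31}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm11}]
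Put $\gamma=\gon(C)$. It is clear from the definition that $K_{0,1}(C;L)=0$.

Let $p>r-\gamma$ and $p'=r-1-p\le\gamma-2$. We argue as in \cite{EL}. Green's
duality theorem \cite[Thm.\ 2.c.6]{Green} states, for basepointfree $L$ with
$h^0(L)=r+1$, that
\begin{equation*}
K_{p,1}(C;L)^\vee\cong K_{r-1-p,1}(C,K;L).
\end{equation*}
If $p'<0$, the right-hand side is zero. Otherwise every effective divisor $\xi$
of degree $p'+1<\gamma$ has $h^0(\O(\xi))=1$. So $K$ is $p'$-very ample by
Riemann--Roch, and the right-hand side is zero by \ref{thm12}.

For $1\le p\le r-\gamma$ we write down the syzygy of Green and Lazarsfeld
\cite[Appendix]{Green}. Let $\varphi$ be a rational function whose polar divisor
$\xi$ has degree $\gamma$. As $h^0(L(-\xi))\ge r+1-\gamma\ge p+1$, there is a
nonzero $w\in\wedge^{p+1}H^0(L(-\xi))$. Then
\begin{equation*}
f(x_1,\dotsc,x_p;y)=\varphi(y)\,w(y,x_1,\dotsc,x_p)
\end{equation*}
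lies in $\wedge^pH^0(L)\otimes H^0(L)$, and is a cycle by (\ref{eq4}). Again by
(\ref{eq4}), a boundary changes sign when $y$ and $x_1$ are exchanged. For $f$
this would mean $(\varphi(y)-\varphi(x_1))\,w=0$, which is impossible since
$\varphi$ is not constant. Hence $K_{p,1}(C;L)\ne0$.
\end{proof}

\begin{remark}
We have $\wedge^lM\otimes N\cong\wedge^{m-l}M^\vee\otimes A^{\boxtimes n}$ for
$0\le l\le m$. So \ref{thm31} also contains \cite[Thm.\ 3.1]{Rat}, which asserts
that the bundles $\wedge^lM\otimes N$ with $l>0$ have no higher cohomology.
\end{remark}

\section{Additional vanishing results for special $L\otimes B^{-1}$}

The proofs of \ref{thm11} and \ref{thm12} are complete. To allow $A$ to be
special, we now repeat the two steps of \ref{thm31} on the symmetric product
$C_n$.

From here on, $D\subset C_n\times C$ is the universal divisor, and $\pi$, $q$ are
the projections of $C_n\times C$. A line bundle $F$ on $C$ gives a vector bundle
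$E_F=\pi_*(q^*F|_D)$ on $C_n$, and $F^{\boxtimes n}$ descends to a line bundle
$S_F$. For $B$ $p$-very ample and $n=p+1$, let $M$ be the kernel of
$H^0(B)\otimes\O\to E_B$. We use the following standard facts (see
\cite{EL} and \cite[\S2]{NP}):
\begin{itemize}
\item[(a)] $S_F$ is multiplicative in $F$, and $\det E_F=\det E_{\O}\otimes S_F$.
For $x\in C$ we have $S_{\O(x)}=\O(x+C_{n-1})$, and $S_F$ restricts on
$x+C_{n-1}$ to the bundle $S_F$ of $C_{n-1}$.
\item[(b)] $H^k(C_n,S_F)=\Sym^{n-k}H^0(F)\otimes\wedge^kH^1(F)$, which is zero
for $k>h^1(F)$.
\item[(c)] If $H^1(M\otimes\det E_L)=0$, then $K_{p,1}(C,B;L)=0$. This is the
symmetric form of \ref{lm21}.
\end{itemize}

Say that a vector bundle on $C_n$ has \emph{level $i$} if it is filtered by
tensor products $E_{F_1}^\vee\otimes\dotsm\otimes E_{F_l}^\vee$ with
$0\le l\le i$. Levels add under tensor products. They are preserved by
restriction to $x+C_{n-1}$, where $E_F$ becomes an extension of $\O$ by
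$E_{F(-x)}$.

\begin{proposition}\label{prop41}
For every line bundle $A$ on $C$\textup{,} every bundle $T$ of level $i$\textup{,}
and all $j\ge0$\textup{,}
\begin{equation*}
H^k\big(C_n,(M^\vee)^{\otimes j}\otimes T\otimes S_A\big)=0
\qquad\text{for }k>\max\big(i,\,h^1(A)-j\big).
\end{equation*}
\end{proposition}

\begin{proof}
We have $h^1(A(x))\le h^1(A)$ for all $x\in C$, and all but finitely many $x$
satisfy
\begin{equation}\label{eq6}
h^1(A(x))=\max\big(0,\,h^1(A)-1\big).
\end{equation}

{\bf Step 1.} The case $j=0$ does not involve $B$, and we prove it for all $n$
by induction on $i$. It is trivial for $n=0$, and it is (b) for $T=\O$. So we
may assume $n,i\ge1$ and $T=E_F^\vee\otimes T'$, with $T'$ of level $i-1$. The
finite flat map $D\to C_n$ has dualizing sheaf $(q^*K)(D)|_D$. Duality for this
map and the projection formula give
\begin{equation*}
H^k(C_n,T\otimes S_A)=H^k(D,G),\qquad
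G=\big((T'\otimes S_A)\boxtimes(K\otimes F^{-1})\big)(D)\big|_D.
\end{equation*}
The fiber of $q\colon D\to C$ over $x$ is $x+C_{n-1}$. By (a), $G$ restricts on
it to the tensor product of $S_{A(x)}$ with a bundle of level $i-1$. Put
$c=\max(i,h^1(A))$. By induction, this restriction has no cohomology in degrees
$>c$, and none in degree $c$ either if $x$ satisfies (\ref{eq6}). So $R^kq_*G$
is zero for $k>c$ and has finite support for $k=c$. The Leray spectral sequence
gives $H^k(D,G)=0$ for $k>c$.

{\bf Step 2.} We need a substitute for the dual of (\ref{eq1}). Given $A$, let
$Z$ be a set of more than $\deg B$ points satisfying (\ref{eq6}). The sheaves
$R_F=R^1\pi_*\big((q^*F)(-D)\big)$ sit in exact sequences
\begin{equation*}
H^0(F)\otimes\O\lto E_F\lto R_F\lto H^1(F)\otimes\O\lto0,
\end{equation*}
functorial in $F$. Here $R_B=H^1(B)\otimes\O$ by $p$-very ampleness, and
$H^0(B(-Z))=0$. So the kernel $U$ of $R_{B(-Z)}\to R_B$ is an extension of a
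trivial bundle by $E_{B(-Z)}$, and $U^\vee$ has level $1$. Restricting
$(q^*B)(-D)$ to $C_n\times Z$ and taking direct images under $\pi$, we obtain
$0\to M\to\bigoplus_{z\in Z}S_{\O(-z)}\to U\to0$. The dual sequence is
\begin{equation*}
0\lto U^\vee\lto\bigoplus_{z\in Z}S_{\O(z)}\lto M^\vee\lto0.
\end{equation*}
Now let $j\ge1$ and $k>\max(i,h^1(A)-j)$, and tensor with
$(M^\vee)^{\otimes(j-1)}\otimes T\otimes S_A$. We apply induction on $j$. The
middle term has no $H^k$, because of (\ref{eq6}). The left term has no
$H^{k+1}$, because $U^\vee\otimes T$ has level $i+1$. Hence the right term has
no $H^k$.
\end{proof}

\begin{corollary}[Niu--Park {\cite[Thm.\ 1.3]{NP}}]
If $B$ is $p$-very ample and $h^1(L\otimes B^{-1})\le h^0(B)-p-2$\textup{,} then
$K_{p,1}(C,B;L)=0$.
\end{corollary}

\begin{proof}
With $A=L\otimes B^{-1}$ and $m=\rank M$, the hypothesis reads $h^1(A)\le m-1$.
By (a), $M\otimes\det E_L\cong\wedge^{m-1}M^\vee\otimes S_A$ is a direct summand
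of $(M^\vee)^{\otimes(m-1)}\otimes S_A$. It has no $H^1$ by the case $i=0$ of
\ref{prop41}, and (c) applies.
\end{proof}

\end{document}
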